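# Datalog-expressibility in MSO and GSO: computable canonical programs, but no effective syntax

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodirsky, Knäuer and Rudolph characterised, by a pebble game, the sentences of monadic and guarded second-order logic (MSO, GSO) that are equivalent to Datalog programs. They showed that two known query languages fail to capture MSO ∩ Datalog, and left the existence of a syntactic characterisation open. We make their characterisation algorithmic and extend it to modular counting. We then prove that no effective query language captures MSO ∩ Datalog or GSO ∩ Datalog. This holds already for digraphs, for complements of constraint satisfaction problems, and for Datalog with binary auxiliary predicates. Arity two is optimal. We also answer negatively their question whether the CSPs in MSO ∩ Datalog have templates that are reducts of finitely bounded homogeneous structures.

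## 1. Introduction

Signatures are finite and relational, with positive arities. Structures are nonempty, and they are finite unless they serve as templates or are called countable. We write ⟦Φ⟧ and ⟦Π⟧ for the classes of finite structures, or *queries*, defined by a sentence Φ and a Datalog program Π. For a *template* B, CSP(B) is the class of finite structures with a homomorphism to B.

GSO is second-order logic in which relation variables range over sets of guarded tuples. A tuple is *guarded* if its entries are all equal or all occur in one tuple of an input relation. CGSO extends GSO by tests |Z| ≡ r (mod p) on relation variables. Thus MSO ⊆ GSO ⊆ CGSO.

A Datalog program has *width* (ℓ,k) if its auxiliary predicates (IDBs) have arity at most ℓ and its rules have at most k variables. We always assume ℓ ≤ k and k ≥ 1. A program Π is *sound* for Φ if ⟦Π⟧ ⊆ ⟦Φ⟧. A sound program of width (ℓ,k) is *canonical* if it accepts every structure accepted by some sound program of that width.

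An *(ℓ,k)-strategy* from A to B is a nonempty family of partial homomorphisms with two properties:

- it is closed under restrictions;
- each member with at most ℓ elements in its domain extends, within the family, to every superset of that domain of size at most k.

Duplicator wins the *(ℓ,k)-game for Φ on A* if there is such a strategy from A to some countable B with CSP(B) ∩ ⟦Φ⟧ = ∅. Otherwise Spoiler wins. We say that Φ satisfies the *(ℓ,k)-game condition* if ⟦Φ⟧ is closed under homomorphisms and Spoiler wins exactly on the models of Φ.

### Previous results

Building on Feder and Vardi [9] and Bodirsky and Dalmau [2], Bodirsky, Knäuer and Rudolph [4] proved the following.

1. Every homomorphism-closed GSO sentence has a canonical program of each width. A GSO sentence is equivalent to a Datalog program if and only if it satisfies the game condition for some (ℓ,k). The proof passes through infinite templates and gives no algorithm.
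2. Nested monadically defined queries [15] and nested guarded queries [5] both fail to express some query in MSO ∩ Datalog. A syntactic characterisation of MSO ∩ Datalog and GSO ∩ Datalog is left as a goal in the conclusion of [4].
3. Every CSP in GSO has an ω-categorical template. If NP ≠ coNP, some CSP in MSO has no template that is a reduct of a finitely bounded homogeneous structure. Open Problem 4 of [4] asks whether the CSPs in MSO ∩ Datalog always have such templates.

Neighbouring classes do have an effective syntax. First-order Datalog queries are unions of conjunctive queries [1], as are all homomorphism-closed first-order queries [14]. Homomorphism-closed second-order logic has an effective normal form [3]. More recently, Guzmán-Pro and Rydval [11] gave a method for producing MSO sentences that define CSPs, and used item 3 to obtain ω-categorical CSPs complete for each level of the polynomial hierarchy. To our knowledge, the problems in items 2 and 3 have remained open.

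### New results

We first strengthen item 1.

**Theorem A.** Given a homomorphism-closed CGSO sentence Φ and a width (ℓ,k), one can compute a canonical program Can(Φ,ℓ,k) of that width. It accepts exactly the structures on which Spoiler wins the (ℓ,k)-game for Φ.

Consequently, a CGSO sentence Φ is equivalent to a program of width (ℓ,k) if and only if it satisfies the (ℓ,k)-game condition, and then Can(Φ,ℓ,k) is such a program.

Theorem A is an application of Courcelle's methods. Our main result is the next theorem, which extends item 2 from two particular languages to all effective languages. For a set 𝓛 of Datalog programs over τ, let

Cont(𝓛) = { (Θ,Π) : Θ is a Datalog program over τ, Π ∈ 𝓛, and ⟦Θ⟧ ⊆ ⟦Π⟧ }.

Let 𝒦(τ) be the class of τ-queries that are definable in MSO, definable in Datalog of width (2,7), and complements of CSPs. We abbreviate "recursively enumerable" to r.e.

**Theorem B.** Let τ contain a symbol of arity at least two. If Cont(𝓛) is r.e., then some query in 𝒦(τ) is not defined by any program in 𝓛. An MSO sentence and a program of width (2,7) for such a query can be computed from a machine enumerating Cont(𝓛).

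An *effective syntax* for MSO ∩ Datalog is an r.e. set of expressions that defines exactly these queries and has computable translations into both MSO and Datalog. The definition for GSO and CGSO is analogous.

**Corollary C.** Let τ be as in Theorem B.

1. No r.e. set of pairs (Φ,Π), each consisting of a CGSO sentence and an equivalent Datalog program, defines all queries in 𝒦(τ). In particular, **MSO ∩ Datalog, GSO ∩ Datalog and CGSO ∩ Datalog have no effective syntax.**
2. No r.e. set of triples (Φ,ℓ,k), with Φ a CGSO sentence satisfying the (ℓ,k)-game condition, defines all queries in 𝒦(τ).
3. Fix a width (ℓ,k) with ℓ ≥ 2 and k ≥ 7. No r.e. set of MSO sentences defines exactly the MSO queries expressible in Datalog of width (ℓ,k). The same holds for GSO and CGSO.

Both arity thresholds are optimal. Programs with IDBs of arity at most one translate effectively into MSO. Over a unary signature there are finitely many structures up to homomorphic equivalence, so every Datalog query is a union of conjunctive queries.

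Part 3 assumes no translation into Datalog. When the width is not fixed, our proof does need a translation or a computable width bound, as in parts 1 and 2.

Finally, we answer the question in item 3. Put tow₀(m) = m and tow_{d+1}(m) = 2^{tow_d(m)}.

**Theorem D.** For every d ≥ 1 there is a CSP whose complement is definable in MSO and in Datalog of width (2,5), and all of whose templates have at least tow_{d+1}(m) automorphism orbits of 3m-tuples for every m ≥ 4. None of these templates is a reduct of a homogeneous structure in a finite relational signature.

This also removes the hypothesis NP ≠ coNP from item 3.

## 2. Expansions and types

Rule bodies may contain equalities. By adding atoms x = x, we may assume that every rule has a variable and that all its variables occur in its body.

An *r-pointed structure* is a structure with a distinguished r-tuple, whose entries need not be distinct. In Sections 2 and 3 a relation may list a tuple several times. Sentences and homomorphisms ignore these multiplicities.

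A *gluing operation* f consists of:

- a nonempty finite set of variables;
- a list of τ-atoms, equalities and placeholders □₁(ū₁), …, □ₛ(ūₛ) on these variables;
- an output tuple ȳ of variables.

To form f(D₁,…,Dₛ), take the disjoint union of the variables and the pointed structures D_j. Add the listed τ-atoms, identify equated variables, and identify ū_j with the distinguished tuple of D_j. The new distinguished tuple is ȳ.

We use Courcelle's effective recognisability theorem in the following form.

**Fact 1 ([6]).** For every CGSO sentence Φ there are pairwise disjoint finite sets T_r, maps tp from r-pointed structures to T_r, and a set Acc ⊆ T₀ such that:

- A ⊨ Φ if and only if tp(A) ∈ Acc;
- every gluing operation f has a table f̂ with tp(f(D₁,…,Dₛ)) = f̂(tp(D₁),…,tp(Dₛ)).

The sets T_r and Acc and the tables f̂ are computable from Φ, r and f.

Courcelle states this for counting MSO on hypergraphs with sources, with quantification over sets of vertices and hyperedges. Gluing operations are compositions of his basic operations. CGSO translates into his logic in the usual way (compare [10]). A guarded relation is coded by a set of vertices, for its constant tuples, and by one set of hyperedges for each relation symbol and each selection of coordinates. Requiring each tuple to be coded only once makes the counting tests expressible.

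Every Datalog rule is a gluing operation: the IDB atoms of its body are the placeholders, and its head gives the output tuple. The *expansions* of an IDB P are defined inductively, by applying a rule with head P to expansions of the IDBs in its body. Let Exp(Π) be the set of expansions of the goal predicate. Induction on derivations gives the standard identity

⟦Π⟧ = { A : D → A for some D ∈ Exp(Π) }.  (1)

**Lemma 2 (Courcelle [7]).** It is decidable whether Exp(Π) ⊆ ⟦Φ⟧, for a program Π and a CGSO sentence Φ. If ⟦Φ⟧ is closed under homomorphisms, this inclusion is equivalent to ⟦Π⟧ ⊆ ⟦Φ⟧.

*Proof.* Using the tables of Fact 1, compute the set of types of the expansions of each IDB as a least fixed point. Check that the types obtained for the goal predicate lie in Acc. The second assertion follows from (1). ∎

## 3. Proof of Theorem A

**The program.** The program Can has an r-ary IDB P_t for each t ∈ T_r with r ≤ ℓ. Consider a gluing operation f on variables x₁,…,x_j, where j ≤ k, whose placeholders and output ȳ have arity at most ℓ. For all types t₁,…,tₛ of matching arities, include the rule with head P_t(ȳ), where t = f̂(t₁,…,tₛ). Its body is the set of atoms of f, with each □_i replaced by P_{t_i}. Also include goal ← P_t for each t ∈ Acc.

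Bodies are sets, so there are finitely many rules. There are infinitely many operations f, because lists may contain repetitions, so we must check that the rules can be computed.

Fix x̄ = (x₁,…,x_j). To a list of atoms associate the pair consisting of its underlying set and the type in T_j obtained by gluing with output x̄. Appending an atom is a gluing operation, so its effect on this pair is computable. There are finitely many pairs, so we can compute all the reachable ones. Changing the output from x̄ to ȳ is another gluing operation. This yields all the rules.

**Step 1: if Can accepts A, then Spoiler wins on A.** Let 𝓗 be an (ℓ,k)-strategy from A to B. We prove by induction on derivations:

> If P_t(ā) is derived on A, then there is a pointed structure D of type t such that D → (B,π(ā)) for every π ∈ 𝓗 defined on ā.

Suppose the last rule comes from f. Put D = f(D₁,…,Dₛ), where the D_i are given by induction. Restrict π to ā, and extend it within 𝓗 to the at most k elements used in the rule instance. The extension preserves the τ-atoms and equalities of the rule. By induction each D_i maps to B compatibly with it, so D → (B,π(ā)).

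If goal is derived, the statement applied to the empty map gives a model of Φ that maps to B. Hence Spoiler wins.

If A ⊭ Φ, Duplicator wins with B = A and the restrictions of the identity. So Step 1 also shows that Can is sound.

**Step 2: Can is canonical.** Let Θ be a sound program of width (ℓ,k). By induction on an expansion D of an IDB of Θ, a homomorphism D → (A,ā) makes Can derive P_{tp(D)}(ā) on A. If Θ accepts A, then some D ∈ Exp(Θ) maps to A. Since D ∈ ⟦Θ⟧ ⊆ ⟦Φ⟧, we have tp(D) ∈ Acc. Hence Can accepts A.

**Step 3: if Spoiler wins on A, then Can accepts A.** We use the usual unravelling (compare [8]). Build a countable tree of *bags*, each a copy of an induced substructure A[V] with 1 ≤ |V| ≤ k. Start with any such copy. Give each copy of A[V] one child for every U ⊆ V with |U| ≤ ℓ and every nonempty V′ ⊇ U with |V′| ≤ k. This child is a copy of A[V′] that shares the copy of U with its parent and is otherwise fresh.

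Let B be the union of the bags. Then B → A. The maps from the sets V to their copies, together with their restrictions, form an (ℓ,k)-strategy from A to B.

Since Spoiler wins, some model of Φ maps to B. It therefore maps to the union D of a finite subtree of bags containing the root, and so D ⊨ Φ. The structure D is the only expansion of a nonrecursive program of width (ℓ,k) with one rule per bag. This program is sound and accepts A. By Step 2, Can accepts A.

The last assertion of Theorem A follows, because Datalog queries are closed under homomorphisms and Can is canonical. ∎

## 4. A hard family of queries

Theorem B rests on a family of Datalog queries that are MSO-definable exactly when a given automaton accepts all words.

Let Σ = {0,1,#}. A *two-head automaton* M has a finite state set Q, an initial state q₀, a set of accepting states, and transitions (q,i,a,q′) ∈ Q × {1,2} × Σ × Q. On input w ∈ {0,1}\*, both heads start at the left end of w#. The transition (q,i,a,q′) applies in state q if the next letter for head i is a. It moves that head past the letter and enters state q′. The automaton accepts if some run reaches an accepting state. Every run has at most 2(|w|+1) transitions. Call M *universal* if it accepts every w.

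An instance of Post's correspondence problem (PCP) is a pair of nonerasing morphisms g,h : Γ\* → {0,1}\*. A solution is a word s ∈ Γ⁺ with g(s) = h(s). The halting problem many-one reduces to solvability of PCP [12]. The following argument goes back to Rosenberg [13].

**Lemma 3.** The complement of the halting problem many-one reduces to universality of two-head automata.

*Proof.* Take a PCP instance. By repeating pairs, assume Γ = {0,1}^b with b ≥ 1. The automaton nondeterministically checks one of three conditions:

- w is empty;
- b does not divide |w|;
- g(w)# and h(w)# differ at a position that both words have.

For the third condition, head 1 reads blocks of w and generates g(w)#, while head 2 generates h(w)#. A head reads a new block only when its previous output has been compared, so the pending output fits in the finite control. The automaton rejects exactly the solutions. ∎

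**Proposition 4.** Let τ contain a symbol of arity at least two. From M one can compute a program Π_M of width (2,7) and an MSO sentence Φ_M over τ such that:

- **(a)** ⟦Φ_M⟧ ⊆ ⟦Π_M⟧, and ⟦Π_M⟧ is the complement of a CSP;
- **(b)** if M is universal, then ⟦Φ_M⟧ = ⟦Π_M⟧;
- **(c)** if M is not universal, then the set of programs Θ with ⟦Θ⟧ ⊆ ⟦Π_M⟧ is not r.e.

The query looks for a "ladder": two paths whose corresponding vertices are joined by rungs. Ladders with edges as rungs appear in [4,5]. Our rungs are words, and many positions may share a rung, which in general prevents a sentence from recording which vertices correspond. We therefore also accept whenever a path can serve as a clock for an accepting run of M on a rung. If M is universal, this limits the sharing enough for a sentence to record the correspondence.

In this section we work over an auxiliary signature σ, with binary symbols J, N, E₀, E₁, E_# and unary symbols S, X, Y, U₀, U₁, U_#. We use the logic MSO_J, which is MSO with additional quantification over subsets of J. Section 5 passes to τ and to plain MSO.

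### 4.1 The query

Let A be a σ-structure. Write < for the transitive closure of N. For a binary relation C, write C(x) = {z : C(x,z)}.

A set W ⊆ A *carries* w ∈ {0,1}ⁿ if it contains elements z₀,…,z_{n+1}, not necessarily distinct, with S(z₀) and E_{a_i}(z_{i−1},z_i) for 1 ≤ i ≤ n+1, where a₁…a_{n+1} = w#. Elements x and y are *linked* if J(x) ∩ J(y) carries some word.

A *configuration* is a triple (q,u,v) ∈ Q × A × A. It is *initial* if q = q₀ and u = v ∈ S, and *accepting* if q is accepting. A transition (q,1,a,q′) leads from (q,u,v) to (q′,u′,v) whenever E_a(u,u′). Transitions of head 2 act on v in the same way.

Let 𝒬_M be the class of σ-structures that contain at least one of the following.

- **A cycle:** an element x with x < x.
- **A clocked run:** elements c₀ < … < c_t and configurations (q_i,u_i,v_i) with u_i,v_i ∈ J(c_i). The first configuration is initial, the last is accepting, and each leads to the next.
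- **A ladder:** N-walks x₀,…,x_m and y₀,…,y_m with X(x₀) and Y(y₀), such that x_i and y_i are linked for all i, and U_a(x_m) and U_b(y_m) hold for some a ≠ b.

Here t,m ≥ 0. The following program defines 𝒬_M.

```
Lt(x,y)         ← N(x,y)
Lt(x,z)         ← Lt(x,y), N(y,z)
goal            ← Lt(x,x)

Run_q0(c,u,u)   ← S(u), J(c,u)
Run_q'(c',u',v) ← Run_q(c,u,v), Lt(c,c'), E_a(u,u'), J(c',u'), J(c',v)
                                         for each transition (q,1,a,q')
Run_q'(c',u,v') ← Run_q(c,u,v), Lt(c,c'), E_a(v,v'), J(c',u), J(c',v')
                                         for each transition (q,2,a,q')
goal            ← Run_q(c,u,v)           for each accepting q

Rung(x,z,y)     ← S(z), J(x,z), J(y,z)
Rung(x,z',y)    ← Rung(x,z,y), E_a(z,z'), J(x,z'), J(y,z')    for a = 0,1
Link(x,y)       ← Rung(x,z,y), E_#(z,z'), J(x,z'), J(y,z')
Lad(x,y)        ← X(x), Y(y), Link(x,y)
Lad(x',y')      ← Lad(x,y), N(x,x'), N(y,y'), Link(x',y')
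goal            ← Lad(x,y), U_a(x), U_b(y)                    for a ≠ b
```

Every cycle, clocked run or ladder, together with the tuples that witness it, lies in one connected component. Hence the complement of 𝒬_M is closed under disjoint unions.

### 4.2 The universal case

**Lemma 5.** Suppose that M is universal, A has no clocked run, and W ⊆ A carries a word. Then every chain c₀ < c₁ < ⋯ with W ⊆ J(c_i) for all i has at most 2|W| terms.

*Proof.* Let w be a shortest word carried by W, with witnesses z₀,…,z_{n+1}. The elements z₀,…,z_n are distinct, since a repetition could be cut out. So n+1 ≤ |W|.

An accepting run of M on w has at most 2(n+1) ≤ 2|W| transitions. Replacing head positions by the corresponding z_i gives at most 2|W|+1 configurations in Q × W × W. A chain with 2|W|+1 terms would turn them into a clocked run. ∎

**Lemma 6.** From M one can compute an MSO_J sentence φ_M with ⟦φ_M⟧ ⊆ 𝒬_M, such that equality holds if M is universal.

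*Proof.* Reachability along a definable binary relation is definable by set quantification. In particular, < and linkedness are definable. Let φ_M be the disjunction of ∃x (x < x) and the following two sentences.

*The sentence φ_run.* It asserts that there are f₁,f₂ ⊆ J that are graphs of functions with a common domain K, and a partition (K_q)_{q∈Q} of K, with the following property. Assign to c ∈ K_q the configuration (q,f₁(c),f₂(c)). Draw an arrow from c to c′ if c < c′ and the configuration of c leads to that of c′. Then some element with an accepting configuration is reachable from some element with an initial configuration.

This sentence implies that there is a clocked run. Conversely, if A has no cycle, the elements c_i of a clocked run are distinct, and so the run provides witnesses for φ_run.

*The sentence φ_lad.* It existentially quantifies six relations C₀,C₁,C₂,C′₀,C′₁,C′₂ ⊆ J. Define

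μ(x,y) ⟺ C₀(x) ≠ ∅ and C_j(x) = C′_j(y) for j = 0,1,2.

The sentence asserts the following.

- The relation μ is the graph of a partial function f.
- Every x in the domain of f is linked to f(x).
- Draw an arrow from x to x′ if N(x,x′) and N(f(x),f(x′)). Then from some x with X(x) and Y(f(x)) one can reach some x′ with U_a(x′) and U_b(f(x′)), where a ≠ b.

This sentence implies that there is a ladder. Hence ⟦φ_M⟧ ⊆ 𝒬_M for every M.

Now let M be universal and A ∈ 𝒬_M. If A has a cycle or a clocked run, then A ⊨ φ_M by the above. Otherwise A has a ladder. The x_i are pairwise distinct, and so are the y_i, because there is no cycle.

Put W_i = J(x_i) ∩ J(y_i). By Lemma 5, a set W equals W_i for at most 2|W| indices i. We can therefore choose labels (z_i,b_i) ∈ W_i × {1,2} such that the triples (W_i,z_i,b_i) are pairwise distinct. Set

C₀(x_i) = C′₀(y_i) = W_i and C_{b_i}(x_i) = C′_{b_i}(y_i) = {z_i},

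and put no other pairs into the six relations. All six are subsets of J, and μ consists exactly of the pairs (x_i,y_i). Hence A ⊨ φ_lad. ∎

### 4.3 The non-universal case

**Lemma 7.** If M is not universal, the set of σ-programs Θ with ⟦Θ⟧ ⊆ 𝒬_M is not r.e.

*Proof.* Fix a rejected word w, of length n. For u,v ∈ {0,1}\*, let A(u,v) consist of three disjoint paths:

- a path z₀,…,z_{n+1} whose E_a-edges spell w#, with S = {z₀};
- an N-path x₀,…,x_{|u|} whose U_a-labels spell u#, with X = {x₀};
- an N-path y₀,…,y_{|v|} whose U_a-labels spell v#, with Y = {y₀}.

The relation J consists of all pairs (x_i,z_j) and (y_i,z_j).

This structure has no cycle. It has no clocked run, since such a run would give an accepting run of M on w. Every x_i is linked to every y_j, so there is a ladder exactly when u# and v# differ at a position that both have. Thus

A(u,v) ∈ 𝒬_M ⟺ u ≠ v.  (2)

Let z̄ = (z₀,…,z_{n+1}), and let word(z̄) list the atoms of the first path. Write J(x,z̄) for the list of all atoms J(x,z_j). For a nonempty word u = b₀…b_{r−1}, let path_u(x₀,x_r,z̄) list the atoms

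U_{b_i}(x_i), N(x_i,x_{i+1}), J(x_{i+1},z̄)  for 0 ≤ i < r,

with fresh intermediate variables. Given a PCP instance (g,h), let Θ be the following program.

```
K_0(x,y,z̄)   ← X(x), Y(y), word(z̄), J(x,z̄), J(y,z̄)
K_1(x',y',z̄) ← K_i(x,y,z̄), path_g(γ)(x,x',z̄), path_h(γ)(y,y',z̄)
                                            for i = 0,1 and γ ∈ Γ
goal         ← K_1(x,y,z̄), U_#(x), U_#(y)
```

Its expansions are exactly the structures A(g(s),h(s)) with s ∈ Γ⁺. By (1) and (2), ⟦Θ⟧ ⊆ 𝒬_M holds if and only if (g,h) has no solution. The set of unsolvable instances is not r.e. ∎

## 5. Passing to MSO, one relation, and binary IDBs

We represent each pair in J by an element. If one element represents several pairs, we identify their corresponding entries. A similar device is used in the MSO separation of [4]. We encode the different relation symbols by cycles of different prime lengths.

Choose R ∈ τ of arity at least two, and regard a τ-structure G as a digraph with edges E(x,y) ⟺ R(x,y,…,y). Let σ′ be σ with J replaced by two binary symbols J₁ and J₂. List its symbols as R₁,…,Rₛ, and fix distinct odd primes p₀,…,pₛ.

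Call a vertex *marked* if it has an out-neighbour on a closed walk of length p₀. Define a σ′-structure G′ on the domain of G as follows. For R_i of arity r ∈ {1,2}, let R_i(x₀,…,x_{r−1}) hold if all x_j are marked and there is a closed walk c₀,c₁,… of length p_i with E(c_j,x_j) for all j < r.

Let ≈ be the least equivalence relation such that J_i(e,x) and J_i(e,x′) imply x ≈ x′, for i = 1,2. Put

- H_i(e,x) ⟺ J_i(e,x′) for some x′ ≈ x;
- H(e,x,z) ⟺ H₁(e,x) and H₂(e,z).

By the definition of ≈,

H(e,x,z) and H(e,x′,z′) imply x ≈ x′ and z ≈ z′.  (3)

Let G⁺ be the σ-structure on the same domain in which J(x,z) means ∃e H(e,x,z), and whose other relations are those of G′ closed under ≈ in each coordinate. Let F(G) be the quotient G⁺/≈. The quotient map and any choice of representatives show that G⁺ and F(G) are homomorphically equivalent. The construction F commutes with disjoint unions.

**Lemma 8.**

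1. Every σ-structure is homomorphically equivalent to F(G) for some G.
2. From an MSO_J sentence φ one can compute an MSO sentence φ^F such that G ⊨ φ^F if and only if F(G) ⊨ φ.
3. From a σ-program Θ one can compute a τ-program Θ^F that accepts G if and only if Θ accepts F(G).
4. From M one can compute a program of width (2,7) defining {G : F(G) ∈ 𝒬_M}.

*Proof.* (1) Given A, form a σ′-structure A′ by replacing each pair (x,z) ∈ J by a new element e with J₁(e,x) and J₂(e,z). Build a digraph G from the elements of A′ as follows.

- Give each element of A′ an edge to a fresh directed cycle of length p₀.
- For each tuple (a₀,…,a_{r−1}) in R_i, add a fresh directed cycle c₀,…,c_{p_i−1}, with an edge from c_j to a_j for each j < r.

Every closed walk stays inside one fresh cycle, so a closed walk of length p_i lies in a cycle of length p_i. The marked vertices are thus the elements of A′ and the vertices of the p₀-cycles. On a cycle coding a tuple, only c₀,…,c_{r−1} have marked out-neighbours, namely a₀,…,a_{r−1}. Since p_i ≥ 3, the relation R_i of G′ consists exactly of the coded tuples.

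So G′ is A′ with additional isolated elements, and ≈ is equality. Hence F(G) is A with additional isolated elements.

(2) The relations of G⁺, and also ≈ and H, are MSO-definable in G. Interpret equality by ≈, and sets of classes by ≈-closed sets. Interpret a variable for a subset of J by a set Z of elements, which represents

{ ([x],[z]) : H(e,x,z) for some e ∈ Z }.

This is always a subset of J. Each pair in J is represented by some element, and by (3) each element represents at most one pair. So every subset of J arises in this way.

(3) A fixed program of width (2,4) computes H₁, H₂ and the relations of G⁺. It first computes the binary relations "there is a walk of length j" for j ≤ max p_i. From these it computes the marked vertices and the relations of G′. It computes ≈ from reflexivity and the rules

x ≈ z ← x ≈ y, J_i(e,y), J_i(e,z).

Each remaining relation needs one rule with at most four variables. Let Θ^F be this program followed by Θ on G⁺. It is correct because G⁺ and F(G) are homomorphically equivalent.

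(4) Apply the construction of part 3 to the program in Section 4.1. Replace each ternary IDB atom P(a,b,c), in a head or a body, by P°(e,c) with a fresh variable e, and add H₁(e,a), H₂(e,b) to the body. Each original rule has at most five variables and at most two ternary atoms. The new program therefore has width (2,7).

Every original rule with a ternary head P(a,b,c) has J(a,b) in its body. Induction on derivations now gives two statements.

- If the original program derives P(a,b,c) on G⁺, then some e satisfies H(e,a,b), and the new program derives P°(e,c) for every such e.
- If the new program derives P°(e,c) and H(e,a,b) holds, then the original program derives P([a],[b],[c]) on F(G). This uses (3).

In both inductions, facts of arity at most two are carried along, unchanged in the first and by passing to classes in the second. So acceptance of G⁺ by the original program implies acceptance of G by the new one, which implies acceptance of F(G) by the original. The first and last conditions are equivalent. ∎

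**Proof of Proposition 4.** Let Π_M be the program from Lemma 8(4), and put Φ_M = (φ_M)^F. Lemma 6 gives (b) and the inclusion in (a).

The complement of ⟦Π_M⟧ contains the structures with empty relations, and it is closed under disjoint unions and inverse homomorphisms. It is therefore the CSP of the disjoint union of its members, taken up to isomorphism. This completes (a).

By parts 1 and 3 of Lemma 8,

⟦Θ⟧ ⊆ 𝒬_M ⟺ ⟦Θ^F⟧ ⊆ ⟦Π_M⟧.

Hence (c) follows from Lemma 7. ∎

## 6. No effective syntax

**Proof of Theorem B.** Let Z be the set of automata M for which there is a program Π with

(Π_M,Π) ∈ Cont(𝓛) and Exp(Π) ⊆ ⟦Φ_M⟧.  (4)

By Lemma 2, the set Z is r.e., uniformly in a machine enumerating Cont(𝓛).

We claim that every M ∈ Z is universal. Let Π satisfy (4). By Proposition 4(a), every expansion of Π lies in ⟦Π_M⟧. This class is closed under homomorphisms, so ⟦Π⟧ ⊆ ⟦Π_M⟧ by (1). The reverse inclusion is part of (4). Therefore

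{ Θ : ⟦Θ⟧ ⊆ ⟦Π_M⟧ } = { Θ : (Θ,Π) ∈ Cont(𝓛) },

and this set is r.e. By Proposition 4(c), M is universal.

The usual diagonal argument now produces a universal automaton outside Z. By Lemma 3 there is a computable map e ↦ M_e such that M_e is universal exactly when Turing machine e does not halt on input e. Compute an index d of a machine that halts on input e exactly when M_e ∈ Z. If d halted on d, then M_d would lie in Z without being universal, contrary to the claim. So d does not halt on d. Hence M = M_d is universal and M ∉ Z.

By Proposition 4, ⟦Φ_M⟧ = ⟦Π_M⟧ ∈ 𝒦(τ). A program Π ∈ 𝓛 defining this query would satisfy (4), because every program accepts its own expansions. This would put M in Z. So no program in 𝓛 defines the query. ∎

**Proof of Corollary C.** (1) Given such a set of pairs, let 𝓛 be the set of its second components. By Lemma 2, (Θ,Π) ∈ Cont(𝓛) if and only if some listed pair (Φ,Π) satisfies Exp(Θ) ⊆ ⟦Φ⟧. So Cont(𝓛) is r.e., and Theorem B applies.

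(2) Replace each triple (Φ,ℓ,k) by the pair (Φ,Can(Φ,ℓ,k)). By Theorem A this gives an r.e. set of equivalent pairs, and part 1 applies.

(3) Such a set of sentences would define all queries in 𝒦(τ). By Theorem A, each of its members would satisfy the (ℓ,k)-game condition. This contradicts part 2. ∎

Nested monadically defined queries and nested guarded queries translate effectively into Datalog and GSO [4,5,15]. Corollary C therefore recovers the separation proved in [4], over every signature with a non-unary symbol. It applies equally to every effective extension of these languages that retains the two translations.

## 7. Proof of Theorem D

We use a standard encoding of large sets by nested subsets. The signature has unary symbols Red and Blue, binary symbols Last and In, and a ternary symbol Cons. Consider the following program of width (2,5), where 0 ≤ j < d.

```
P_0(u,u)     ← u = u
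P_{j+1}(a,b) ← Last(a,u), P_j(u,v), In(v,b)
P_{j+1}(a,b) ← Cons(a,u,a'), P_j(u,v), In(v,b), P_{j+1}(a',b)
goal         ← Red(a), P_d(a,b), Blue(b)
```

For fixed b, the set {a : P_{j+1}(a,b)} is the least set closed under conditions that are first-order definable from P_j. By induction on j, each P_j is MSO-definable, and so is the query. Every derivation stays within one connected component. The rejected structures are thus closed under disjoint unions and form a CSP.

**Rejected structures.** Fix m ≥ 4. Let L₀ = {1,…,3m}, and let L_{j+1} be the set of nonempty subsets of L_j. On the disjoint union of L₀,…,L_d define, for u ∈ L_j and a,a′ ∈ L_{j+1}:

- In(u,a) if u ∈ a;
- Last(a,u) if a = {u};
- Cons(a,u,a′) if a = {u} ∪ a′.

Let V₀ = L₀, and let V_{j+1} consist of the subsets of V_j of size ⌊|V_j|/2⌋. For Z ⊆ V_d, obtain the structure A_Z by colouring Z red and V_d ∖ Z blue.

Suppose a,b ∈ L_{j+1} and P_{j+1}(a,b) is derived on A_Z. By induction on the derivation, every u ∈ a has some v ∈ b with P_j(u,v). It follows by induction on j that P_j(a,b) implies a = b for a,b ∈ V_j. Indeed, the inductive step gives a ⊆ b, and the two sets have the same size. Hence A_Z is rejected.

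**Pairwise incompatibility.** Let Z ≠ Z′, and assume without loss of generality that Z ⊄ Z′. Glue A_Z and A_{Z′} along L₀, and write â for the copy of a in A_{Z′}.

In the glued structure, P_j(a,â) holds for all a ∈ L_j. This is clear for j = 0. For a ∈ L_{j+1}, the two rules give P_{j+1}(a′,â) for every nonempty a′ ⊆ a, by induction on |a′|. Any a ∈ Z ∖ Z′ is red while â is blue, so the glued structure is accepted.

**Counting orbits.** Let B be a template, and choose homomorphisms f_Z : A_Z → B. Suppose that for some Z ≠ Z′ the tuples (f_Z(1),…,f_Z(3m)) and (f_{Z′}(1),…,f_{Z′}(3m)) lie in the same orbit. After composing one map with an automorphism, the two agree on L₀. The glued structure then maps to B, a contradiction. So B has at least 2^{|V_d|} orbits of 3m-tuples.

We have |V_{j+1}| ≥ 2^{⌊|V_j|/2⌋}, by choosing one element from each of ⌊|V_j|/2⌋ disjoint pairs. If |V_j| ≥ 3t with t ≥ 4, this gives |V_{j+1}| ≥ 2^{t+2} ≥ 3·2^t. By induction |V_d| ≥ 3·tow_d(m), which proves the stated bound.

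In a homogeneous structure with a finite relational signature, the orbit of an n-tuple is determined by its atomic type. There are at most 2^{p(n)} atomic types, for some polynomial p. Passing to a reduct, or to a first-order reduct, cannot increase the number of orbits. Our lower bound is at least doubly exponential, so B is not such a reduct. ∎
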